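\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\title[An elementary proof of the Kurasov--Sarnak theorem]
{An elementary proof of the Kurasov--Sarnak theorem on crystalline measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All parts of the Kurasov--Sarnak theorem on positive crystalline measures are
proved from textbook facts. A single height inequality takes the place of
Lang's conjecture for curves.
\end{abstract}

\maketitle

\section{Introduction}

Kurasov and Sarnak \cite{KS} attached a summation formula to every stable pair of
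polynomials. One example in two variables then settled questions of Lagarias, of
Meyer, and of Lev and Olevskii. Their analysis of this example rests on three
substantial theorems, and the aim of this note is a short proof that needs none
of them.

We use the following terms.

\begin{definition*}
A tempered distribution $\mu=\sum_{\lambda\in\Lambda}a_\lambda\delta_\lambda$ on
$\R$ is a {\bf crystalline measure} if $\hat\mu$ is also a sum of point masses,
and both the support $\Lambda$ of $\mu$ and the support $S$ of $\hat\mu$ are
locally finite. It is a {\bf Fourier quasicrystal} if moreover $|\mu|$ and
$|\hat\mu|$ are tempered.
\end{definition*}

Here $\hat f(x)=\int f(t)e^{ixt}\,dt$ and
$\langle\hat\mu,f\rangle=\langle\mu,\hat f\rangle$. A measure $\mu$ is
{\bf translation bounded} if $\sup_x|\mu|([x,x+1])<\infty$. It is
{\bf almost periodic} if $\mu*f$ is Bohr almost periodic for every
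$f\in C_c(\R)$. A set is {\bf Delone} if it is uniformly discrete and relatively
dense. The trivial crystalline measures are the {\bf generalized Dirac combs},
which come from Poisson's formula and are supported on finitely many arithmetic
progressions.

The summation formula has been reproved several times: by Meyer \cite{Me23} with
inner functions, by Olevskii and Ulanovskii \cite{OU} with residues, and by
Gon\c calves \cite{Go} with the Poisson representation. The deepest assertions
of \cite{KS}, however, are arithmetic. They say that $\Lambda$ has infinite
dimension over $\Q$ and meets every arithmetic progression in a finite set. In
\cite{KS} both are deduced from Liardet's solution \cite{Li} of Lang's conjecture
for curves, which depends on Siegel's theorem on integral points and on a study
of division points. Alon and Vinzant \cite{AV} obtain a quantitative extension by
the same kind of reduction. We know of no earlier proof of infinite dimension
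that avoids theorems of this type. Two further assertions, about $\hat\mu$, are
derived in \cite{KS} from the rigidity theorems of Lev--Olevskii \cite{LO} and
Meyer \cite{Me70}.

Our route to the arithmetic assertions is as follows. On a finite-dimensional
$\Q$-subspace $V\subset\R$, heights define a norm. An explicit polynomial
identity shows that $\Lambda\cap V$ is bounded in this norm, hence bounded in
$\R$, hence finite. The use of Pad\'e approximants together with a height norm is
borrowed from the work of Beukers and Schlickewei \cite{BS} on $x+y=1$. What we
add is a direct form of their inequality for the curve at hand, and the
observation that bounded height already gives finiteness, because $\Lambda$ is a
discrete subset of a line. Division points and points of small height therefore
need no separate treatment.

Section 2 proves the general construction, which is Theorem 1 of \cite{KS}.
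Section 3 proves the main result, Theorem 2 of \cite{KS}. We keep the same
numbers for both.

\section{The summation formula}

The argument of this section is close to that of \cite{Go}. We include it to make
the note complete.

\subsection*{Stable pairs}
Let $\D$ be the open unit disk.

\begin{definition*}
Polynomials $P,Q$ in $d$ variables are a {\bf stable pair} if they have no zeros
in $\D^d$, are scaled so that $P(0)=Q(0)=1$, and satisfy
\[
Q(z)=\eta\,z_1^{\ell_1}\cdots z_d^{\ell_d}\,P(1/z_1,\dots,1/z_d)
\]
for some constant $\eta$ and some $\ell\in\mathbb N^d$.
\end{definition*}

Fix $\xi\in(0,\infty)^d$, put $L=\xi\cdot\ell$, and consider
\begin{equation}\label{E}
E(x)=P(e^{-i\xi_1x},\dots,e^{-i\xi_dx})
=\eta^{-1}e^{-iLx}\,Q(e^{i\xi_1x},\dots,e^{i\xi_dx}).
\end{equation}
The first expression excludes zeros in the lower half-plane, and the second
excludes them in the upper one. So the zero set $\Lambda$ of $E$ is a locally
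finite subset of $\R$. The measure of \cite{KS} is
\[
\mu=\sum_{\lambda\in\Lambda}a_\lambda\delta_\lambda,
\qquad a_\lambda=\text{the multiplicity of the zero }\lambda .
\]

\subsection*{Taylor coefficients}
On $\D^d$ write $\log P=\sum_{k\ne0}c_P(k)z^k$ and
$\log Q=\sum_{k\ne0}c_Q(k)z^k$, with $k\in\Z_{\ge0}^d$. Let
$|k|=k_1+\dots+k_d$. For $z$ on the unit torus, stability gives
$P(\tau z)=\prod_j(1-u_j\tau)$, with at most $\deg P$ factors and $|u_j|\le1$.
Therefore
\[
\Big|\sum_{|k|=m}c_P(k)z^k\Big|=\Big|\frac1m\sum_ju_j^m\Big|\le\frac{\deg P}{m}.
\]
Taking Fourier coefficients on the torus, we get $|c_P(k)|\le\deg P/|k|$. The
same argument applies to $Q$. Hence the coefficients in
\begin{equation}\label{nu}
\nu=L\delta_0-\sum_{k\ne0}(\xi\cdot k)
\big(c_P(k)\,\delta_{\xi\cdot k}+c_Q(k)\,\delta_{-\xi\cdot k}\big)
\end{equation}
are bounded. Only $O(T^d)$ indices satisfy $\xi\cdot k\le T$, so $\nu$ has
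locally finite support and $|\nu|$ is tempered.

\subsection*{The Poisson integral}
Let $p_y(x)=y/(\pi(x^2+y^2))$ for $y>0$. As $E$ has exponential type, Hadamard's
factorization gives
\[
\frac{E'}{E}(x-iy)-\frac{E'}{E}(x+iy)
=\sum_{\lambda}a_\lambda\Big(\frac1{x-iy-\lambda}-\frac1{x+iy-\lambda}\Big)
=2\pi i\,(\mu*p_y)(x).
\]
Expand the two logarithmic derivatives by means of the two expressions in
\eqref{E}. The result is
\begin{equation}\label{poisson}
2\pi\,(\mu*p_y)(x)=\int e^{-isx-y|s|}\,d\nu(s).
\end{equation}

\begin{theorem}\label{T1}
For every stable pair and every $\xi$, the measure $\mu$ is a positive, almost
periodic Fourier quasicrystal, and $\hat\mu=\nu$.
\end{theorem}

\begin{proof}
For $y=1$ the right side of \eqref{poisson} is bounded in $x$. Since $\mu\ge0$,
it follows that $\mu$ is translation bounded, and so tempered. Integrating
\eqref{poisson} against $\hat f$, for a Schwartz function $f$, gives
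\[
\int\hat f*p_y\,d\mu=\int f(s)e^{-y|s|}\,d\nu(s).
\]
We have $|\hat f|\le Cp_1$ for some $C$, so
$|\hat f*p_y|\le Cp_{1+y}\le2Cp_1$ when $y\le1$. Letting $y\to0$, we obtain
$\hat\mu=\nu$ by dominated convergence.

If $f\in C_c(\R)$, then $\mu*f$ is bounded and uniformly continuous. It is thus
the uniform limit of $\mu*p_y*f$ as $y\to0$. By \eqref{poisson} each of these
functions is an absolutely convergent trigonometric series, so $\mu*f$ is almost
periodic.
\end{proof}

\section{The example in two variables}

From now on
\begin{equation}\label{P}
P(z_1,z_2)=1-\tfrac13z_1+\tfrac13z_2^2-z_1z_2^2 .
\end{equation}
Set $z=z_1$, $w=z_2^2$, $\alpha=\xi_1$ and $\beta=2\xi_2$, and assume that
$\alpha/\beta\notin\Q$. As in Meyer's approach \cite{Me23}, we bring out an
inner function:
\begin{equation}\label{factor}
P=(1-z/3)\big(1-wM(z)\big),\qquad M(z)=\frac{3z-1}{3-z}.
\end{equation}
Since $M$ is an automorphism of $\D$, the polynomial $P$ has no zeros in $\D^2$.
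Also $P=-z_1z_2^2P(1/z_1,1/z_2)$, so $(P,P)$ is a stable pair.

Write $z_\lambda=e^{-i\alpha\lambda}$ and $w_\lambda=e^{-i\beta\lambda}$. Then
$\lambda\in\Lambda$ exactly when $(z_\lambda,w_\lambda)$ lies on the curve
\begin{equation}\label{curve}
w+3=z(3w+1),\qquad\text{that is,}\qquad w=\frac{z-3}{1-3z}.
\end{equation}

\subsection*{A height inequality}
We recall the basic facts on the Weil height \cite[Chapter 1]{BG}. For a place
$v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic
absolute value. Put $d_v=[K_v:\Q_v]/[K:\Q]$ and $|x|_v^+=\max(1,|x|_v)$. The
archimedean weights $d_v$ add up to $1$. For $x\in K^*$ we have the product
formula and the definition of the height:
\[
\sum_vd_v\log|x|_v=0,\qquad h(x)=\sum_vd_v\log|x|_v^+ .
\]
The height does not depend on $K$. It satisfies $h(xy)\le h(x)+h(y)$ and
$h(x^m)=|m|h(x)$ for $m\in\Z$, and it vanishes only at roots of unity. A number
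field has finitely many elements of bounded height (Northcott).

The first lemma says that a point of large height on \eqref{curve} has no even
power close to another point of the curve.

\begin{lemma}\label{L1}
There is an absolute constant $\kappa_0$ with the following property. If
$n\ge1$, if $z,w,s,t\in\Qbar^{\,*}$, and if both $(z,w)$ and
$(sz^{2n},tw^{2n})$ satisfy \eqref{curve}, then
\[
h(z)+h(w)\le\kappa_0+\frac2n\big(h(s)+h(t)\big).
\]
\end{lemma}

\begin{proof}
Below, $\kappa\ge1$ is an absolute constant which may increase from line to line.

\smallskip
\emph{Two polynomials with a gap.}
The following are classical Pad\'e identities. The polynomial
$q(j)=\binom{j-n-1}{n-1}$ has degree $n-1$, and its zeros are the integers $j$
with $n<j<2n$. Its values at $j=0,\dots,3n$ are integers of modulus at most
$4^n$. With $D=X\frac{d}{dX}$ and $i=0,1$, put
\[
G_i=D^iq(D)(X+3)^{3n}=\sum_{j=0}^{3n}j^iq(j)\binom{3n}{j}3^{3n-j}X^j .
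\]
The terms with $n<j<2n$ are absent, and we have differentiated at most $n$
times. Hence
\begin{equation}\label{pade}
G_i=X^{2n}A_i+B_i=(X+3)^{2n}C_i ,
\end{equation}
where $A_i,B_i,C_i\in\Z[X]$ have degree at most $n$ and $B_i$ consists of the
terms with $j\le n$. All their coefficients have modulus at most $\kappa^n$.
This is clear for $A_i$ and $B_i$. For $C_i$ it follows from $|C_i|\le|G_i|$ on
the unit circle.

The polynomial $W=A_0B_1-A_1B_0=A_0G_1-A_1G_0$ has degree at most $2n$ and is
divisible by $(X+3)^{2n}$. Moreover $W(0)=-2nA_0(0)B_0(0)\ne0$. So its only zero
is $-3$. As $z\ne0$, we have $w\ne-3$, and thus $W(w)\ne0$. Consequently
$tB_i(w)-3A_i(w)$ cannot vanish for both values of $i$. Choose $i$ with
\begin{equation}\label{D1}
\Delta=tB_i(w)-3A_i(w)\ne0 .
\end{equation}
By \eqref{pade}, $\Delta=t(w+3)^{2n}C_i(w)-(tw^{2n}+3)A_i(w)$. Applying
\eqref{curve} to both points turns this into
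\begin{equation}\label{D2}
\Delta=z^{2n}\Big(t(3w+1)^{2n}C_i(w)-s(3tw^{2n}+1)A_i(w)\Big).
\end{equation}

\smallskip
\emph{The product formula.}
Work in $K=\Q(z,w,s,t)$. Let $\kappa_v=\kappa$ at archimedean places and
$\kappa_v=1$ at finite places. We claim that for every $v$
\begin{equation}\label{local}
|\Delta|_v\le\kappa_v^{\,n}\,|s|_v^+\,|t|_v^+\,\big(|w|_v^+\big)^n\,
\min(1,|z|_v)^{2n}.
\end{equation}
If $v$ is finite and $|z|_v<1$, then $|w|_v\le1$ by \eqref{curve}. If $v$ is
archimedean and $|z|_v<1/7$, then $|w|_v<6$. In these two cases \eqref{local}
follows from \eqref{D2}. At all other places the last factor in \eqref{local} is
$1$ (for finite $v$) or at least $49^{-n}$ (for archimedean $v$), and
\eqref{local} follows from \eqref{D1}.

Take logarithms in \eqref{local} and sum with the weights $d_v$. Since
$\sum_vd_v\log\min(1,|z|_v)=-h(z)$, we obtain
\[
0\le n\log\kappa+h(s)+h(t)-n\big(2h(z)-h(w)\big).
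\]
Finally, \eqref{curve} gives
\[
h(w)=\sum_vd_v\log\max(|z-3|_v,|1-3z|_v)\le h(z)+\log4 .
\]
Hence $h(z)+h(w)\le2\big(2h(z)-h(w)\big)+3\log4$, and the lemma follows.
\end{proof}

\subsection*{Rational subspaces}
The numbers $z_\lambda,w_\lambda$ may be transcendental, so we map them to
$\Qbar$. For this we use a standard form of the Nullstellensatz
\cite[Proposition 5.23 and Chapter 5, Exercise 2]{AM}. Let $R_0\subset R$ be
integral domains, with $R$ integral over a finitely generated $R_0$-subalgebra.
Then there is a nonzero $u\in R_0$ such that every homomorphism $R_0\to\Qbar$
not vanishing at $u$ extends to $R$.

\begin{lemma}\label{L2}
If $V\subset\R$ is a finite-dimensional vector space over $\Q$, then
$\Lambda\cap V$ is finite.
\end{lemma}

\begin{proof}
Choose a basis $\gamma_1,\dots,\gamma_r$ of $V$, and use it to identify $V$ with
$\Q^r\subset\R^r$.

\smallskip
\emph{A norm.}
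The ring $R=\Q[z_\lambda,w_\lambda:\lambda\in V]$ is integral over the
$\Q$-algebra generated by the $z_{\pm\gamma_j}$ and $w_{\pm\gamma_j}$. Each
homomorphism $\sigma:R\to\Qbar$ defines a seminorm on the $\Q$-space $V$:
\[
\|\lambda\|_\sigma=h(\sigma z_\lambda)+h(\sigma w_\lambda).
\]
Let $\lambda\ne0$. As $\alpha/\beta\notin\Q$, one of $z_\lambda,w_\lambda$, say
$\zeta$, is not a root of unity. Apply the extension property with
$R_0=\Q[\zeta]$. It provides a $\sigma$ which fixes $\zeta$ if $\zeta$ is
algebraic, and sends $\zeta$ to a large integer otherwise. In both cases
$\|\lambda\|_\sigma>0$.

The null spaces of these seminorms therefore intersect in $\{0\}$. Since
$\dim V<\infty$, finitely many of them already do, say those of
$\sigma_1,\dots,\sigma_N$. Put $\|\cdot\|=\sum_j\|\cdot\|_{\sigma_j}$ and extend
it by continuity to a seminorm on $\R^r$.

On $\Z^r$ the homomorphism
$\lambda\mapsto(\sigma_jz_\lambda,\sigma_jw_\lambda)_{j\le N}$ is injective, and
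all its coordinates lie in one number field. By Northcott's theorem, only
finitely many points of $\Z^r$ have $\|\lambda\|$ below a given bound. It follows
that $\|\cdot\|$ is a norm on $\R^r$. Indeed, if $e\ne0$ and $\|e\|=0$, then the
coordinatewise integer parts of $e,2e,3e,\dots$ would be infinitely many such
points. In particular, the linear form $x\mapsto\sum x_j\gamma_j$ is bounded with
respect to this norm. That is, the ordinary absolute value satisfies
\begin{equation}\label{compare}
|\lambda|\le C\|\lambda\|\qquad(\lambda\in V).
\end{equation}

\smallskip
\emph{Finiteness.}
Each $\sigma_j$ preserves the equation \eqref{curve}. Apply Lemma \ref{L1} for
each $j$ and add the results. This gives
\begin{equation}\label{key}
\|\lambda\|\le N\kappa_0+\frac2n\,\|\lambda'-2n\lambda\|
\qquad(\lambda,\lambda'\in\Lambda\cap V,\ n\ge1).
\end{equation}
Suppose that $\Lambda\cap V$ is infinite. It is then unbounded in $\R$, so by
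\eqref{compare} it contains nonzero $\lambda_k$ with $\|\lambda_k\|\to\infty$.
Passing to a subsequence, we may assume that the unit vectors
$e_k=\lambda_k/\|\lambda_k\|\in\R^r$ converge to some $e$. In \eqref{key} take
\[
\lambda=\lambda_j,\qquad\lambda'=\lambda_k,\qquad
n=\big\lceil\|\lambda_k\|/(2\|\lambda_j\|)\big\rceil ,
\]
and let $k\to\infty$ with $j$ fixed. Then $\lambda_k/n\to2\|\lambda_j\|e$ in
$\R^r$, and we find that
\[
1\le\frac{N\kappa_0}{\|\lambda_j\|}+4\|e-e_j\| .
\]
This is false for large $j$.
\end{proof}

We can now prove the main theorem of \cite{KS}.

\begin{theorem}\label{T2}
Let $P$ be given by \eqref{P} and let $\xi_1/\xi_2\notin\Q$. Then $\mu$ is a
Fourier quasicrystal with the following properties.
\begin{enumerate}[i)]
\item Every mass $a_\lambda$ equals $1$.
\item $\dim_\Q\Lambda=\infty$ and $\dim_\Q S=2$, so $\mu$ is not a generalized
Dirac comb.
\item Each arithmetic progression contains only finitely many points of
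$\Lambda$.
\item $\Lambda$ is a Delone set, and $S$ is not.
\item $|\hat\mu|$ is not translation bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{T1} shows that $\mu$ is a Fourier quasicrystal with $\hat\mu=\nu$.

\smallskip
\emph{The support.}
On the unit circle $M(e^{it})=e^{i\varphi(t)}$, where $\varphi$ is odd and
\[
\varphi'(t)=\frac4{5-3\cos t}\in\big[\tfrac12,2\big].
\]
By \eqref{factor}, for real $x$,
\[
E(x)=\big(1-\tfrac13e^{-i\alpha x}\big)\big(1-e^{-i\theta(x)}\big),
\qquad\theta(x)=\beta x+\varphi(\alpha x).
\]
Here $\beta+\alpha/2\le\theta'\le\beta+2\alpha$. So the zeros of $E$ are simple,
which is i). They form the set $\Lambda=\theta^{-1}(2\pi\Z)$, whose gaps lie
between $2\pi/(\beta+2\alpha)$ and $2\pi/(\beta+\alpha/2)$. Thus $\Lambda$ is a
Delone set.

Since $\Lambda$ is infinite, Lemma \ref{L2} gives $\dim_\Q\Lambda=\infty$. An
arithmetic progression spans a space of dimension at most $2$, so the same lemma
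gives iii). It also shows that $\mu$ is not a generalized Dirac comb.

\smallskip
\emph{The spectrum.}
Write $M(z)^m=\sum_{j\ge0}b_{m,j}z^j$. By \eqref{factor},
\[
\log P=\log(1-z/3)-\sum_{m\ge1}\frac{w^mM(z)^m}{m}.
\]
The frequencies $\xi\cdot k$ in \eqref{nu} are distinct. Hence the masses of
$\hat\mu$ are bounded, $\hat\mu(\{\alpha\})=\alpha/3$, and
\begin{equation}\label{mass}
\hat\mu(\{j\alpha+m\beta\})=\frac{j\alpha+m\beta}{m}\,b_{m,j}
\qquad(j\ge0,\ m\ge1).
\end{equation}
As $b_{1,0}=-1/3$, we have $\{\alpha,\beta\}\subset S\subset\Z\xi_1+\Z\xi_2$.
This completes ii).

Parseval's identity for $e^{im\varphi}$ gives
\[
\sum_j|b_{m,j}|^2=1,\qquad
\sum_jj|b_{m,j}|^2=\frac1{2\pi}\int_0^{2\pi}m\varphi'(t)\,dt=m .
\]
Therefore $\sum_{j\le2m}|b_{m,j}|^2\ge1/2$. On the other hand, each coefficient
\[
b_{m,j}=\frac1{2\pi}\int_0^{2\pi}e^{i(m\varphi(t)-jt)}\,dt
\]
is small. To see this we use van der Corput's lemma
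\cite[Chapter VIII, Proposition 2]{St}: if $g$ is real and smooth and
$|g''|\ge\rho>0$ on an interval $I$, then $|\int_Ie^{ig}|\le8\rho^{-1/2}$. At
distance at least $\delta$ from $\pi\Z$ we have
$|\varphi''(t)|=12|\sin t|/(5-3\cos t)^2\gg\delta$. So
$|b_{m,j}|\ll\delta+(m\delta)^{-1/2}$ uniformly in $j$. The choice
$\delta=m^{-1/3}$ gives $|b_{m,j}|\ll m^{-1/3}$.

Combining the two estimates, we get $\sum_{j\le2m}|b_{m,j}|\gg m^{1/3}$. By
\eqref{mass}, for $T\ge1$,
\[
|\hat\mu|\big([0,(2\alpha+\beta)T]\big)
\ge\beta\sum_{1\le m\le T}\ \sum_{j\le2m}|b_{m,j}|\gg T^{4/3}.
\]
This proves v). Since the masses of $\hat\mu$ are bounded, it also shows that
$S$ is not uniformly discrete, which completes iv).
\end{proof}

\noindent{\bf Remarks on Theorem \ref{T2}.}
\begin{itemize}
\item The estimate $|b_{m,j}|\ll m^{-1/3}$ is known \cite{SZ17}. Szehr and Zarouf
\cite{SZ26} have already used finer information on these coefficients to show
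that the transforms of Meyer's related measures are not translation bounded. For
v), any bound tending to zero uniformly in $j$ would be enough.
\item The statement of Lemma \ref{L2} is also known. In \cite{AV} the number of
points is even bounded in terms of $\dim V$. Our argument gives only finiteness,
which is all that Theorem \ref{T2} requires.
\item The structure theorem for general stable pairs, announced without proof at
the end of \cite{KS}, is not treated here.
\end{itemize}

\end{document}
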